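\documentclass[12pt]{amsart}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{exam}[thm]{Example}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Conf}{\mathrm{Conf}}

\title{On the formality of no-$k$-equal spaces and of rigid disks on a strip}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
In this paper we prove that for every $k\ge 3$ and $d\ge 1$ the no-$k$-equal space of $n$ points in $\R^{d}$ is not formal once $n\ge 2k^{2}-k$. On the line $n\ge k^{2}-2$ suffices. Non-formality was known for $k=3$ and $d\ge2$, where it is detected by triple Massey products. For $d=1$ and for even $d$ our bounds have the right order of growth, as we show that the space is formal when $n<k^{2}-k$. The method has a parallel in the description of the homology of disks on a strip in terms of rows of barriers with loose disks in the gaps. We also use it to show that the configuration space of $n$ disks on a strip of width $w\ge 2$ is not formal for $n\ge 3w+1$, and that the pure twin group on $n$ strands is virtually a right-angled Artin group only for $n\le 6$.
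\end{abstract}

\maketitle

\section{Introduction}

Let $n$ labeled points move in $\R^{d}$, and allow them to collide provided that fewer than $k$ ever occupy one position. The resulting \emph{no-$k$-equal space} is the complement of a subspace arrangement,
\[
M^{k}_{d}(n):=\big\{(p_{1},\dots,p_{n})\in(\R^{d})^{n}\;\big|\;\text{no $k$ of the $p_{i}$ are equal}\big\}.
\]

Bj\"orner, Lov\'asz, and Yao used these spaces to bound the depth of decision trees \cite{BLY}. Their cohomology groups were studied by Bj\"orner and Welker \cite{BW}, and their cohomology rings were determined by Baryshnikov \cite{Bar} and by Dobrinskaya and Turchin \cite{DT}. They have two well-known relatives. The space $\Conf(n,w)$ of $n$ labeled unit-diameter disks on a strip of width $w$ projects to $M^{w+1}_{1}(n)$ \cite{AKM,AM}. The space $M^{3}_{1}(n)$ is aspherical, and its fundamental group is the \emph{pure twin group} $PT_{n}$ \cite{Kh}.

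A manifold is \emph{formal} if its de Rham algebra is quasi-isomorphic to its cohomology ring. This is equivalent to formality over $\Q$ \cite[Theorem 12.1]{Su}. When $k=2$ and $d\ge 2$ we have the usual configuration spaces, all of which are formal \cite{LV}. The next case behaves differently.

\begin{thm}
(Miller \cite{Mi} for $d=2$, Gonz\'alez--Le\'on-Medina \cite{GL} for $d\ge2$) If $n\ge 7$, then $M^{3}_{d}(n)$ has a nontrivial triple Massey product, and so is not formal.
\end{thm}

This leaves the question of whether no-$k$-equal spaces are formal for $k\ge 4$. As far as we know, no such space has been shown to be non-formal. Triple products cannot decide the question for the real and complex arrangements, where the first possible obstruction has length $k$; see Proposition \ref{weights}. We answer it for all $k$ and $d$.

\begin{thm}\label{main}
Let $k\ge 3$ and $d\ge 1$.
\begin{enumerate}
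\item If $n\ge 2k^{2}-k$, then $M^{k}_{d}(n)$ is not formal.
\item If $d=1$, the same is true for $n\ge k^{2}-2$.
\item If $d=1$ or $d$ is even, and $n<k^{2}-k$, then $M^{k}_{d}(n)$ is formal.
\end{enumerate}
\end{thm}

For $n\le w$ the space $\Conf(n,w)$ is homotopy equivalent to the configuration space of points in the plane, and is therefore formal. Here formality is lost much sooner.

\begin{thm}\label{strip}
If $w\ge 2$ and $n\ge 3w+1$, then $\Conf(n,w)$ is not formal.
\end{thm}

Our obstruction survives passage to finite covers. Genevois proved that no finite-index subgroup of $PT_{n}$ is a right-angled Artin group when $n=7$ or $n\ge 11$, disproving a conjecture of Naik, Nanda, and Singh \cite{Ge}. We recover this and settle the cases $n=8,9,10$.

\begin{cor}\label{twin}
If $n\ge 7$, then no finite-index subgroup of $PT_{n}$ is $1$-formal. The group $PT_{n}$ is virtually a right-angled Artin group if and only if $n\le 6$.
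\end{cor}

The proof shares a geometric picture with Wawrykow's decomposition of $H_{*}\big(\Conf(n,2);\Q\big)$ \cite{Wa}, which builds on work of Alpert \cite{Al}. There a homology class is a row of \emph{barriers}, small cycles that other disks cannot cross, with loose disks inserted in the gaps between them. Counting barriers gives part (3) of Theorem \ref{main}. For the other parts we again set up a row of barriers, but the points that we insert in the gaps are those of one more barrier, pulled apart. A point can change gaps only while the barrier in its way is switched off, and the pigeonhole principle shows that some barrier can always stay on. We prove that such a family of configurations cannot exist in a formal space.

\section{$M^{k}_{d}(n)$ and its barriers}

In this section we define the cohomology classes that we need and show that certain products of them vanish. The classes appear in \cite{Bar,DT}, but we work with them directly. Fix $k\ge 3$, and write $M=M^{k}_{d}(n)$ and $e=d(k-1)-1$. Cohomology has real coefficients, except in Proposition \ref{weights}.

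We use two standard facts. First, if a space is the union of two open sets, and $\alpha$ vanishes on one while $\beta$ vanishes on the other, then $\alpha\beta=0$. Second, a closed co-oriented submanifold $\iota:W\hookrightarrow X$ has a Gysin map $\iota_{!}$. It commutes with pullback along maps transverse to $W$ and satisfies $\xi\cdot\iota_{!}\alpha=\pm\iota_{!}(\iota^{*}\xi\cdot\alpha)$.

\begin{defn}
For a set $B$ of $k$ labels, let $S_{B}\cong S^{e}$ be the unit sphere in $\{v\in(\R^{d})^{B}\mid\sum v_{b}=0\}$. Let $\sigma_{B}:M\to S_{B}$ be the submersion that forgets the other points, translates, and rescales. We write $x_{B}\in H^{e}(M)$ for the pullback of a generator of $H^{e}(S_{B})$. A \emph{barrier} on $B$ is a copy of $S_{B}$ traced out by these $k$ points inside a small ball.
\end{defn}

\begin{exam}
When $d=1$ and $k=3$, a barrier is the loop in which three points run through their six orders on the line. It is the projection of the hexagonal cycles in $\Conf(3,2)$ that are averaged in \cite{Wa}.
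\end{exam}

\begin{lem}\label{support}
If $B'\subsetneq B$ and $|B'|\ge2$, then $x_{B}$ vanishes on the open set where the points labeled by $B'$ are not all equal.
\end{lem}

\begin{proof}
There is a point of $S_{B}$ whose $B'$-coordinates agree. The image of the open set misses that point, so it lies in a contractible subset of $S_{B}$.
\end{proof}

Next we define a class that records whether a barrier separates two given points.

\begin{defn}
Let $Q$ be a set of $k$ labels. Fix a point $v^{*}\in S_{Q}$ at which $k-1$ of the coordinates agree, and let $\iota:W_{Q}\hookrightarrow M$ be the inclusion of $W_{Q}:=\sigma_{Q}^{-1}(v^{*})$. On $W_{Q}$ these $k-1$ points have a common position $c$, which no other point can occupy. For $a\notin Q$ we therefore have a map
\[
\nu_{a}:W_{Q}\to S^{d-1},\qquad \nu_{a}(p)=\frac{p_{a}-c}{|p_{a}-c|}.
\]
Set $\omega_{a}=\nu_{a}^{*}\omega$, where $\omega$ generates $H^{d-1}(S^{d-1})$ if $d\ge 2$, and is the indicator function of $+1$ if $d=1$. For $a,a'\notin Q$, the \emph{separating class} is
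\[
y_{Q;a,a'}:=\iota_{!}(\omega_{a}-\omega_{a'})\in H^{e+d-1}(M).
\]
\end{defn}

Both $x_{B}$ and $y_{Q;a,a'}$ are pulled back from the no-$k$-equal space on the labels that occur in their definitions. We may therefore forget all other points when we evaluate them.

\begin{prop}\label{products}
Let $A$, $B$, and $Q$ be sets of $k$ labels.
\begin{enumerate}
\item If $|A\cap B|=1$, then $x_{A}x_{B}=0$.
\item If $A\cap Q=\emptyset$ and $a,a'\in A$ are distinct, then $x_{A}\,y_{Q;a,a'}=0$.
\end{enumerate}
\end{prop}

\begin{proof}
For (1), let $a$ be the common label, and choose $a'\in A\setminus\{a\}$ and $b\in B\setminus\{a\}$. By Lemma \ref{support}, $x_{A}$ vanishes where $p_{a}\neq p_{a'}$, and $x_{B}$ vanishes where the points of $B\setminus\{b\}$ are not all equal. These two open sets cover $M$, since outside of them $k$ points would coincide.

For (2), it suffices to show that $\iota^{*}x_{A}\cdot(\omega_{a}-\omega_{a'})=0$. The first factor vanishes where $p_{a}\neq p_{a'}$. The second vanishes where $\nu_{a}\neq-\nu_{a'}$, since there the two maps are homotopic. These two open sets cover $W_{Q}$.
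\end{proof}

\section{Twisted cocycles}

We now recall a consequence of formality. It is a form of the uniform vanishing of Massey products in \cite{DGMS}; see \cite{KP} for the use of twisted differentials in this setting. We include a proof because we need a version for finite covers. Throughout, $X$ is a connected manifold and covers are connected.

Let $y_{1},\dots,y_{m}\in H^{*}(X)$ be homogeneous classes of positive degree. Adjoin to the de Rham algebra $\Omega^{*}(X)$ closed, graded-commuting variables $\epsilon_{i}$ of degree $1-|y_{i}|$, subject to $\epsilon_{i}^{2}=0$. Let $\theta_{i}$ be $\epsilon_{i}$ times a closed form representing $y_{i}$, so that $\theta_{i}$ has degree $1$.

\begin{defn}
A homogeneous class $x$ \emph{extends along} $y_{1},\dots,y_{m}$ if there are elements $U_{S}$ of degree $|x|$, one for each $S\subseteq\{1,\dots,m\}$, such that $U_{S}$ is $\prod_{i\in S}\epsilon_{i}$ times a form, $U_{\emptyset}$ represents $x$, and
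\begin{equation}\label{twist}
dU_{S}=\sum_{i\in S}\theta_{i}\,U_{S\setminus\{i\}}.
\end{equation}
\end{defn}

The following lemma shows that the choice of the $\theta_{i}$ does not matter.

\begin{lem}\label{gauge}
Let $\theta_{i}'=\theta_{i}+db_{i}$, where $b_{i}$ has degree $0$ and is $\epsilon_{i}$ times a form. If the $U_{S}$ solve \eqref{twist} for the $\theta_{i}$, then the elements
\[
U'_{S}=\sum_{T\subseteq S}\Big(\prod_{i\in T}b_{i}\Big)U_{S\setminus T}
\]
solve it for the $\theta'_{i}$.
\end{lem}

\begin{proof}
With $U=\sum U_{S}$, equation \eqref{twist} reads $dU=(\sum\theta_{i})U$. We have $U'=\prod(1+b_{i})\,U$, and $d(1+b_{i})=(1+b_{i})\,db_{i}$ because $\epsilon_{i}^{2}=0$. Now apply the Leibniz rule.
\end{proof}

Recall that $X$ is formal if and only if there is a commutative differential graded algebra $\mathcal{B}$ with quasi-isomorphisms
\[
\Omega^{*}(X)\xleftarrow{\ \phi\ }\mathcal{B}\xrightarrow{\ \psi\ }H^{*}(X),
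\]
where $H^{*}(X)$ has zero differential. It is \emph{$1$-formal} if there are such maps inducing isomorphisms on $H^{0}$ and $H^{1}$ and injections on $H^{2}$. The latter property depends only on $\pi_{1}(X)$.

\begin{prop}\label{extends}
Suppose that $xy_{i}=0$ for all $i$. If some finite cover of $X$ is formal, then $x$ extends along $y_{1},\dots,y_{m}$. If $x$ and all the $y_{i}$ have degree $1$, it suffices that some finite cover be $1$-formal.
\end{prop}

\begin{proof}
First suppose that $X$ itself is formal. Choose cocycles of $\mathcal{B}$ whose images under $\phi$ represent $x$ and the $y_{i}$, and use them to define $U_{\emptyset}$ and the $\theta_{i}$. We solve \eqref{twist} in $\mathcal{B}$ by induction on $|S|$, arranging that $\psi(U_{S})=0$ for $S\neq\emptyset$.

The right-hand side of \eqref{twist} is closed because the $\theta_{i}$ anticommute. It is killed by $\psi$. For $|S|=1$ this holds because it is exact, as $xy_{i}=0$, and for $|S|\ge 2$ it holds by induction. Since $\psi$ is injective on cohomology, the right-hand side is $dU_{S}$ for some $U_{S}$. Since $\psi$ is surjective on cohomology, we can subtract a cocycle to make $\psi(U_{S})=0$. Applying $\phi$ gives the desired solution. If all the classes have degree $1$, the argument uses only surjectivity on $H^{1}$ and injectivity on $H^{2}$.

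If instead a finite cover is formal, or $1$-formal, we get a solution on the cover for the pulled back classes. By Lemma \ref{gauge} we may assume that its $\theta_{i}$ are pulled back from $X$. Averaging over the sheets commutes with $d$ and with multiplication by the $\theta_{i}$, so it gives a solution on $X$.
\end{proof}

\section{Barrier families}

In this section we prove our criterion for non-formality. In the definition below, $E$ should be thought of as the positions of the loose points and $F_{j}$ as the $j^{\text{th}}$ barrier. That barrier may move freely over $E_{j}$. Elsewhere it is switched off, that is, confined to $D_{j}$.

\begin{defn}
Let $E$ be a manifold with an open cover $E_{1},\dots,E_{r}$. Let $F_{1},\dots,F_{r}$ be closed, connected, oriented manifolds of positive dimension, and let $D_{j}\subset F_{j}$ be open balls. Put $F=\prod F_{j}$ and $D=\prod D_{j}$, and consider the open set
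\[
Y:=\big\{(z,f)\in E\times F\;\big|\;\text{for each $j$, either $z\in E_{j}$ or $f_{j}\in D_{j}$}\big\}.
\]
A \emph{barrier family} in $X$ is a continuous map $g:Y\to X$. Write $\eta_{j}$ for the top class of $F_{j}$ and for its pullbacks. The family \emph{detects} a homogeneous class $x\in H^{*}(X)$ if the following hold.
\begin{enumerate}
\item The class $g^{*}x$ is nonzero on $E\times D$.
\item For each $j$ there is a finite set of \emph{test classes} $y\in H^{\dim F_{j}}(X)$ with $xy=0$. For each component $C$ of $E_{j}$, one of them pulls back to a nonzero multiple of $\eta_{j}$ on $Y\cap(C\times F)$.
\end{enumerate}
\end{defn}

\begin{exam}
Let $E$ be a circle covered by two arcs, let $F_{1}$ and $F_{2}$ be circles, and let $g$ be the identity of $Y$. The class $x$ of $E$ vanishes where $z\in E_{j}$, and $\eta_{j}$ vanishes where $f_{j}\in D_{j}$. Thus $x\eta_{j}=0$, and the family detects $x$.
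\end{exam}

\begin{thm}\label{criterion}
If a barrier family in $X$ detects a class $x$, then no finite cover of $X$ is formal. If $x$ and all the test classes have degree $1$, then no finite cover of $X$ is $1$-formal.
\end{thm}

\begin{proof}
List the test classes as $y_{1},\dots,y_{m}$, using distinct indices for distinct $j$. By Proposition \ref{extends} it is enough to show that $x$ does not extend along them. Suppose that it does. After a homotopy we may assume that $g$ is smooth. Represent $\eta_{j}$ by a form of top degree on $F_{j}$ with compact support in $D_{j}$, which we also call $\eta_{j}$. For $S\subseteq\{1,\dots,r\}$ put
\[
E_{S}=\bigcap_{j\in S}E_{j}\qquad\text{and}\qquad Y_{S}=Y\cap(E_{S}\times F),
\]
with $E_{\emptyset}=E$.

We first move the solution to $Y$. On each component of $E_{j}$ choose an index $i(j)$ and a scalar $\lambda_{j}\neq0$ such that $g^{*}y_{i(j)}=\lambda_{j}\eta_{j}$ over that component. These choices are locally constant on $E_{j}$. Take new variables $\delta_{j}$ of degree $1-\dim F_{j}$ with $\delta_{j}^{2}=0$. On $Y_{S}$, pull back $U_{\{i(j)\,:\,j\in S\}}$ and substitute $\lambda_{j}^{-1}\delta_{j}$ for $\epsilon_{i(j)}$. Treat $\theta_{i(j)}$ in the same way on $Y_{\{j\}}$, where it then differs from $\tau_{j}:=\delta_{j}\eta_{j}$ by an exact term $db_{j}$. The formula for $U'_{S}$ in Lemma \ref{gauge} uses only the $b_{j}$ with $j\in S$, and these are all defined on $Y_{S}$. We therefore obtain elements $\widetilde U_{S}$ on $Y_{S}$ such that $\widetilde U_{\emptyset}$ represents $g^{*}x$ and
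\[
d\widetilde U_{S}=\sum_{j\in S}\tau_{j}\,\widetilde U_{S\setminus\{j\}}\qquad\text{on }Y_{S}.
\]

Next, set
\[
V_{S}:=\Big(\prod_{l\notin S}\tau_{l}\Big)\widetilde U_{S},
\]
with the product in increasing order. This is supported where $f_{l}\in\operatorname{supp}\eta_{l}$ for all $l\notin S$. That condition defines a closed subset of $E_{S}\times F$ contained in $Y_{S}$, so $V_{S}$ extends by zero to all of $E_{S}\times F$. There we have
\[
dV_{S}=\sum_{j\in S}(-1)^{\#\{l\notin S\,:\,l<j\}}\,V_{S\setminus\{j\}}.
\]
Multiplying $V_{S}$ by $(-1)^{\sum_{j\in S}(j-1)}$ changes the sign in this formula to $(-1)^{\#\{l\in S\,:\,l<j\}}$, which is the sign in the \v{C}ech differential. Every $V_{S}$ is $\delta_{1}\cdots\delta_{r}$ times a form, and we drop this common factor. Then, up to sign, the exterior derivative of $(V_{S})_{|S|=s}$ is the \v{C}ech differential of $(V_{S})_{|S|=s-1}$ for every $s\ge1$. Hence the closed form $V_{\emptyset}$ is a coboundary in the \v{C}ech--de Rham complex of the cover $\{E_{j}\times F\}$. By \cite[Proposition 8.8]{BT}, it is exact on $E\times F$.

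On the other hand, $V_{\emptyset}=\pm\eta_{1}\cdots\eta_{r}\widetilde U_{\emptyset}$. Since $D$ is contractible, on $E\times D$ we can write $\widetilde U_{\emptyset}=\xi+d\zeta$, where $\xi$ is pulled back from a closed form on $E$. By hypothesis $\xi$ is not exact. The form $\eta_{1}\cdots\eta_{r}\zeta$ extends by zero to $E\times F$, so $V_{\emptyset}$ is cohomologous to $\pm\eta_{1}\cdots\eta_{r}\xi$. This class is nonzero by the K\"unneth theorem, a contradiction.
\end{proof}

\section{Barrier families in $M^{k}_{d}(n)$}

We construct two families that detect $x_{A}$, where $A$ is a set of $k$ labels. On the line the barriers stand in a row, and in higher dimensions they travel around concentric spheres.

\begin{prop}\label{line}
If $n\ge k^{2}-2$, then a barrier family in $M^{k}_{1}(n)$ detects $x_{A}$. The class $x_{A}$ and all the test classes have degree $k-2$.
\end{prop}

\begin{proof}
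For $z\in\R^{A}$, write $z_{(1)}\le\dots\le z_{(k)}$ for its coordinates in order. Let
\[
E=\{z\mid z_{(1)}<0,\ z_{(k)}>k\},\qquad E_{1}=\{z\in E\mid z_{(2)}>1\},\qquad E_{k-1}=\{z\in E\mid z_{(k-1)}<k-1\}.
\]
For $2\le j\le k-2$, let $E_{j}\subseteq E$ be the set where no coordinate lies in $I_{j}=[j-\frac14,j+\frac14]$. These $k-1$ open sets cover $E$. Indeed, suppose that $z\notin E_{1}\cup E_{k-1}$. Then two coordinates are at most $1$ and two are at least $k-1$. This is impossible if $k=3$. Otherwise, the other $k-4$ coordinates miss one of the $k-3$ intervals $I_{j}$.

Choose pairwise disjoint sets of labels $Q_{1},\dots,Q_{k-1}$, disjoint from $A$, where $Q_{1}$ and $Q_{k-1}$ have $k-1$ elements and the others have $k$. Together with $A$, this uses
\[
k+2(k-1)+k(k-3)=k^{2}-2
\]
labels. Let $F_{j}$ be the unit sphere in $\R^{Q_{j}}$ if $j\in\{1,k-1\}$, and let $F_{j}=S_{Q_{j}}$ otherwise. Let $D_{j}\subset F_{j}$ be a ball on which the coordinates are pairwise distinct. We also require them to be negative on $D_{1}$ and positive on $D_{k-1}$.

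The map $g$ places the points of $A$ at $z$. Given $v\in F_{j}$, it places $b\in Q_{j}$ at
\[
z_{(1)}+\tfrac14v_{b}\ \text{ if }j=1,\qquad j+\tfrac14v_{b}\ \text{ if }2\le j\le k-2,\qquad z_{(k)}+\tfrac14v_{b}\ \text{ if }j=k-1.
\]
Any remaining points go to $z_{(k)}+1,\,z_{(k)}+2,\dots$, where they meet nothing.

We check that $g(Y)\subseteq M$. The points of $A$ are not all equal, and points from different $Q_{j}$ never meet. So $k$ coincident points would come from $A\cup Q_{j}$ for a single $j$ and would include a point of $Q_{j}$.

Suppose that $j=1$; the case $j=k-1$ is symmetric. If $v\in D_{1}$, then the points of $Q_{1}$ are distinct and lie to the left of $A$. If $z\in E_{1}$, then they can meet only the leftmost point of $A$, and they are not all at that point because $v\neq 0$.

Suppose that $2\le j\le k-2$. If $z\in E_{j}$, then the points of $Q_{j}$ meet no other point and are not all equal. If $v\in D_{j}$, then a collision involves one point of $Q_{j}$ and at most $k-2$ points of $A$, since the two outermost points of $A$ are not in $I_{j}$. In no case do $k$ points coincide.

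The map $E\to S_{A}$ has a section, given by stretching a configuration until its extreme points are $-1$ and $k+1$. So $g^{*}x_{A}\neq0$ on $E\times D$.

Finally, we find the test classes. On a component of $E_{1}$ the leftmost point of $A$ has a fixed label $a$. Over this component, $\sigma_{Q_{1}\cup\{a\}}\circ g$ is the projection to $F_{1}$ followed by a homeomorphism. We take $x_{Q_{1}\cup\{a\}}$, and we treat $E_{k-1}$ in the same way. On a component $C$ of one of the other $E_{j}$, there are fixed labels $a,a'\in A$ with $z_{a}$ to the right of $I_{j}$ and $z_{a'}$ to its left. After we forget all points other than those of $Q_{j}\cup\{a,a'\}$, the family factors through $C\times F_{j}$. It is transverse to $W_{Q_{j}}$ with preimage $C\times\{v^{*}\}$, where $\omega_{a}-\omega_{a'}=1$. So $y_{Q_{j};a,a'}$ pulls back to a nonzero multiple of $\eta_{j}$. By Proposition \ref{products}, all these classes annihilate $x_{A}$.
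\end{proof}

When $d\ge2$, a point outside a sphere can wind around the barrier on it. We rule this out by cutting the outside along a ray, at the cost of twice as many barriers.

\begin{prop}\label{space}
If $d\ge 2$ and $n\ge 2k^{2}-k$, then a barrier family in $M^{k}_{d}(n)$ detects $x_{A}$.
\end{prop}

\begin{proof}
Write $A=\{a_{0},\dots,a_{k-1}\}$ and $r=2k-2$, and let
\[
E=\big\{(z_{1},\dots,z_{k-1})\in(\R^{d})^{k-1}\;\big|\;\max|z_{i}|>r+1\big\}.
\]
Choose distinct unit vectors $u_{1},\dots,u_{r}\in\R^{d}$, and define shells and rays by
\[
\Sigma_{j}=\{p\in\R^{d}\mid j-\tfrac14\le|p|\le j+\tfrac14\},\qquad \ell_{j}=\{tu_{j}\mid t\ge j\}.
\]
Let $E_{j}\subseteq E$ be the open set where no $z_{i}$ lies in $\Sigma_{j}\cup\ell_{j}$. The shells are pairwise disjoint, as are the rays, and the farthest $z_{i}$ lies in no shell. So the $z_{i}$ meet at most $k-2$ shells and at most $k-1$ rays. Since $2k-3<r$, the $E_{j}$ cover $E$.

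Choose pairwise disjoint sets $Q_{1},\dots,Q_{r}$ of $k$ labels, disjoint from $A$. Together with $A$, this uses $2k^{2}-k$ labels. Let $F_{j}=S^{d-1}\times S_{Q_{j}}$, and let $D_{j}$ be a ball of pairs $(u,v)$ for which the $v_{b}$ are pairwise distinct. The map $g$ places $a_{0}$ at the origin and $a_{i}$ at $z_{i}$. Given $(u,v)\in F_{j}$, it places $b\in Q_{j}$ at $ju+\frac14v_{b}\in\Sigma_{j}$. Any remaining points go to $(\max|z_{i}|+l)u_{1}$ for $l=1,2,\dots$.

The points of $A$ are not all equal, so $k$ coincident points would lie in some $\Sigma_{j}$. If $z\in E_{j}$, that shell contains only the points of $Q_{j}$, which are not all equal. If $(u,v)\in D_{j}$, a collision there involves at most one point of $Q_{j}$ and at most $k-2$ points of $A$. Thus $g(Y)\subseteq M$. Translating and stretching gives a section of $E\to S_{A}$, so $g^{*}x_{A}\neq0$ on $E\times D$.

Let $C$ be a component of $E_{j}$. There is an $i$ such that throughout $C$ the point $z_{i}$ lies in the contractible set
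\[
O_{j}=\{p\mid |p|>j+\tfrac14\}\setminus\ell_{j}\;\cong\;(S^{d-1}\setminus\{u_{j}\})\times\R.
\]
We take $y_{Q_{j};a_{0},a_{i}}$ as the test class. It annihilates $x_{A}$ by Proposition \ref{products}. After we forget all points other than those of $Q_{j}\cup\{a_{0},a_{i}\}$, the family factors through $C\times F_{j}$. It is transverse to $W_{Q_{j}}$ with preimage $C\times S^{d-1}\times\{v^{*}\}$. On this preimage the common position $c$ is within $\frac14$ of $ju$, so $\nu_{a_{0}}$ is homotopic to $-u$. The map $\nu_{a_{i}}$ factors through the product of $O_{j}$ with the closed ball of radius $j+\frac14$, so it is null-homotopic. Hence $\omega_{a_{0}}-\omega_{a_{i}}$ pulls back to a generator of $H^{d-1}(S^{d-1})$, and the test class pulls back to a nonzero multiple of $\eta_{j}$.
\end{proof}

\section{A barrier family in $\Conf(n,w)$}

On a strip several disks can travel together, and as a result two barriers are enough for every width. The space $\Conf(n,w)$ is homotopy equivalent to the open set $X\subset(\R^{2})^{n}$ of configurations of distinct points with at most $w$ on any vertical line \cite[Section 3]{AKM}; see also \cite{AM}. It is connected for $w\ge2$. We write $s_{b}$ for the horizontal coordinate of the point $b$.

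\begin{defn}
Let $B=(b_{1},\dots,b_{m})$ be a list of at most $w$ labels. Let $Z_{B}\subseteq X$ be the closed, co-oriented submanifold on which these points lie on one vertical line, in order from bottom to top. The \emph{wheel} on $B$ centered at $p$ is the torus of configurations
\[
p_{b_{1}}=p,\qquad p_{b_{i+1}}=p_{b_{i}}+5^{-i}u_{i},\qquad (u_{1},\dots,u_{m-1})\in(S^{1})^{m-1}.
\]
\end{defn}

Wheels are used in this setting in \cite{AM}. The points of a wheel are distinct and lie at distance less than $\frac14$ from $p$. The wheel meets $Z_{B}$ exactly once, when every $u_{i}$ points up, and it does so transversally.

\begin{prop}\label{disks}
If $w\ge2$ and $n\ge 3w+1$, then a barrier family in $X$ detects a class of degree $w-1$.
\end{prop}

\begin{proof}
Choose disjoint lists $B$, $Q_{1}$, and $Q_{2}$ of lengths $w-1$, $w$, and $w$, and two more labels $a$ and $a'$. Let $b$ be the first label of $B$.

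We begin with the classes. On $Z_{B}$ the numbers $s_{b},s_{a},s_{a'}$ are not all equal, so translating and rescaling them gives a map from $Z_{B}$ to a circle. Let $\gamma\in H^{1}(Z_{B})$ be the pullback of a generator, and let $x\in H^{w-1}(X)$ be its Gysin image. On $Z_{Q_{j}}$ no other point can share the vertical line of $Q_{j}$. For distinct $c,c'\in\{b,a,a'\}$, the set $K$ on which $c$ is to the right of this line and $c'$ is to its left is therefore a union of components of $Z_{Q_{j}}$. Let $y_{j;c,c'}\in H^{w-1}(X)$ be the Gysin image of $1\in H^{0}(K)$. This class vanishes on $X\setminus K$. As in Lemma \ref{support}, $\gamma$ vanishes where $s_{c}\neq s_{c'}$. These two open sets cover $Z_{B}$, so $x\,y_{j;c,c'}=0$.

Now let
\[
E=\{(z_{b},z_{a},z_{a'})\in\R^{3}\mid\min z<0,\ \max z>4\}\times(S^{1})^{w-2}.
\]
For $j=1,2$, let $E_{j}$ be the set where all three coordinates of $z$ are at distance more than $\frac12$ from $2j-1$. Only the middle coordinate can violate this, and it cannot do so for both $j$. Thus $E_{1}$ and $E_{2}$ cover $E$. Let $F_{j}=(S^{1})^{w-1}$ parameterize the wheel on $Q_{j}$ centered at $(2j-1,3)$, and let $D_{j}$ be a ball on which its points have distinct horizontal coordinates. The map $g$ places $B$ in the wheel centered at $(z_{b},0)$, using the second factor of $E$. It places $a$ at $(z_{a},1)$, $a'$ at $(z_{a'},2)$, and any remaining points at $(\max z+l,0)$ for $l=1,2,\dots$.

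All the points are distinct. No vertical line contains all $w+1$ points of $B\cup\{a,a'\}$. Consider a vertical line through a point of $Q_{j}$. If we are over $E_{j}$, it contains only points of $Q_{j}$. If $f_{j}\in D_{j}$, it contains one point of $Q_{j}$ and meets at most one of $B$, $\{a\}$, and $\{a'\}$. In both cases it contains at most $w$ points, so $g(Y)\subseteq X$.

On $E\times D$, the preimage of $Z_{B}$ is obtained by fixing the coordinate in $(S^{1})^{w-2}$. On this preimage $\gamma$ is nonzero, by stretching as before. So $g^{*}x$ is the cross product of a nonzero class with the top class of $(S^{1})^{w-2}$, and is nonzero. On a component of $E_{j}$, choose $c$ and $c'$ with $z_{c}>2j-1>z_{c'}$. The wheel $F_{j}$ meets $K$ transversally in one point, so $y_{j;c,c'}$ pulls back to a nonzero multiple of $\eta_{j}$.
\end{proof}

\section{Formality of $M^{k}_{d}(n)$}

In this section we count barriers to prove formality for small $n$, and then we assemble the results of the introduction. Related vanishing results for Massey products of the complex arrangement are due to Miller \cite{Mi}.

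Over $\Q$, homotopy transfer puts operations $m_{2},m_{3},\dots$ on the reduced cohomology of an augmented commutative differential graded algebra. The operation $m_{r}$ is built from $r-1$ multiplications and $r-2$ applications of a chain homotopy. If $m_{r}=0$ for all $r\ge3$, then the algebra is formal \cite{CG,Ka}.

\begin{prop}\label{weights}
Let $d=1$ or let $d$ be even. The transferred operations on $\widetilde H^{*}\big(M^{k}_{d}(n);\Q\big)$ can be chosen so that $m_{r}=0$ for $3\le r<k$. If $n<k(k-1)$, then $m_{r}=0$ for all $r\ge 3$.
\end{prop}

\begin{proof}
We first find a model with a grading by \emph{weight} such that multiplication adds weights, the differential raises weight by $1$, and the reduced cohomology lies in weights $t(k-2)$ with $1\le t\le n/k$. One should think of $t$ as the number of barriers. For $d=1$ we take weight to be degree, and the claim about cohomology is a theorem of Bj\"orner and Welker \cite{BW}.

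For even $d$ the space is the complement of a complex subspace arrangement, and we use Yuzvinsky's model \cite{Yu} in the form given in \cite{FY}. It has a basis indexed by sets $\mathcal{S}$ of $k$-element subsets of $\{1,\dots,n\}$. Let $\pi(\mathcal{S})$ be the partition that $\mathcal{S}$ generates, and let $\rho(\mathcal{S})$ be $n$ minus its number of blocks. The degree of $\mathcal{S}$ is $d\rho(\mathcal{S})-|\mathcal{S}|$. Its differential is the signed sum of all ways to delete one member without changing $\pi(\mathcal{S})$. The product of $\mathcal{S}$ and $\mathcal{S}'$ is $\pm\,\mathcal{S}\cup\mathcal{S}'$ if $\rho(\mathcal{S}\cup\mathcal{S}')=\rho(\mathcal{S})+\rho(\mathcal{S}')$, which forces $\mathcal{S}$ and $\mathcal{S}'$ to be disjoint, and is zero otherwise. Give $\mathcal{S}$ the weight $\rho(\mathcal{S})-|\mathcal{S}|$.

As a complex, the model is a direct sum over partitions, and each summand is a tensor product over the nontrivial blocks. For a block of size $m$, the cohomology spanned by sets with $|\mathcal{S}|=s$ is $\widetilde H_{s-2}$ of the proper part of the intersection lattice of $M^{k}_{d}(m)$. By \cite{BW}, this group vanishes unless $s-2=m-3-t(k-2)$ with $1\le t\le m/k$. Its weight is then $(m-1)-s=t(k-2)$. Summing over blocks proves the claim.

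Choose the transfer data to be homogeneous for weight. Then $m_{r}$ lowers weight by $r-2$. If $m_{r}\neq0$ and $r\ge3$, then $k-2$ divides $r-2$, so $r\ge k$. Its values then have weight at least
\[
r(k-2)-(r-2)=r(k-3)+2\ge k(k-3)+2=(k-1)(k-2).
\]
This requires $k-1\le n/k$.
\end{proof}

\begin{proof}[Proof of Theorems \ref{main} and \ref{strip}]
Parts (1) and (2) of Theorem \ref{main} follow from Theorem \ref{criterion} and Propositions \ref{line} and \ref{space}. Part (3) follows from Proposition \ref{weights}. Theorem \ref{strip} follows from Theorem \ref{criterion} and Proposition \ref{disks}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{twin}]
When $k=3$, all the classes in Proposition \ref{line} have degree $1$. By Theorem \ref{criterion}, no finite cover of $M^{3}_{1}(n)$ is $1$-formal for $n\ge7$. Right-angled Artin groups are $1$-formal \cite{KM}, so none of them has finite index in $PT_{n}$. For $n\le 6$ the group $PT_{n}$ is a free product of copies of $\mathbb{Z}$ and $\mathbb{Z}^{2}$ (see \cite{MR}), and so is a right-angled Artin group.
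\end{proof}

Since $M^{3}_{1}(n)$ is aspherical, for $n\le 6$ it is homotopy equivalent to a wedge of circles and tori. Thus $M^{3}_{1}(n)$ is formal if and only if $n\le6$.

For $k\ge4$ we have not found the exact number of points at which formality first fails. It lies between $k^{2}-k$ and $k^{2}-2$ on the line, and between $k^{2}-k$ and $2k^{2}-k$ for even $d$. For odd $d\ge3$ we have proved only the upper bound. On the strip it lies between $w+1$ and $3w+1$. Our families spend points on barriers that are mostly disjoint from $A$, which keeps the geometry simple. Closing these gaps would likely require barriers that share more of their points.

\end{document}
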